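# Every simple drawing of the complete graph has a long plane cycle

Claude

*Autonomous unpublished manuscript*

## Abstract

In a *simple drawing* of a graph, two edges meet at most once, at a shared endpoint or at a crossing. Rafla conjectured in 1988 that every simple drawing of $K_n$ contains a plane Hamiltonian cycle, but the best published bound, even for plane paths, is $\Omega(\log n/\log\log n)$. We prove the conjecture up to a constant factor: every simple drawing of $K_n$ contains a plane cycle with at least $n/40$ vertices and a plane path with more than $n/2$ vertices. We also show that all but at most two vertices can be covered by nested, pairwise disjoint plane cycles. The main tool is that the ways of inserting edges into a connected plane spanning subgraph with a cut vertex form a contractible space. This also implies that the compatibility graph of plane spanning trees is always connected, which answers a question of Aichholzer et al.

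## 1 Introduction

A drawing of a graph is *simple* if its edges are simple arcs that pass through no vertices, and any two edges have at most one common point, which is a shared endpoint or a proper crossing. A subgraph is *plane* if no two of its edges cross.

Rafla [15] conjectured that every simple drawing of $K_n$ with $n\ge3$ has a plane Hamiltonian cycle. This has been verified for small $n$ and for several classes of drawings, including cylindrical, strongly c-monotone, convex, and separable ones [3, 4, 6]. Much less is known in general. Pach, Solymosi, and Tóth [13] found plane paths of length $\Omega(\log^{1/6}n)$. Aichholzer et al. [1] and Suk and Zeng [16] improved this to $\Omega(\log n/\log\log n)$, which to our knowledge is the best published bound.

For straight-line drawings the conjecture is easy, since one can sweep the points with a line. In a simple drawing, such auxiliary curves need not exist. Arroyo et al. [5] showed that it is even NP-complete to decide whether one prescribed edge can be added to a simple drawing. We therefore insert only edges that are already drawn, and study all ways of inserting them into a plane subgraph at once.

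We show that if a connected plane spanning subgraph has a cut vertex, then its plane extensions form a contractible poset (Section 2). Consequently, the 2-connected plane spanning subgraphs also form a contractible poset (Section 3). A fixed-point argument then gives an analog of the convex layers of a point set: the vertices can be partitioned into nested plane cycles, of which the innermost may degenerate to a vertex or an edge. These layers contain a plane path with more than $n/2$ vertices (Section 4). A refinement gives a plane cycle with at least $n/40$ vertices (Section 5). Rafla's conjecture itself remains open.

**More related work.** Fulek and Ruiz-Vargas [10] proved that a vertex outside a connected plane subgraph with at least two vertices can be joined to it by two edges without crossings. García, Pilz, and Tejel [11] deduced that maximal plane subgraphs are 2-connected. Their theorem is the only earlier result on simple drawings that we use.

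Two plane spanning trees are *compatible* if their union is plane. Aichholzer et al. [2] asked whether the resulting compatibility graph is connected for every simple drawing of $K_n$, and proved this for cylindrical, monotone, and strongly c-monotone drawings. Corollary 2 answers their question.

For convex layers of point sets, see Chazelle [9]. Our topological tools are standard [7, 14], and the fixed-point step is in the spirit of the Knaster–Kuratowski–Mazurkiewicz lemma [12].

**Outline.** Section 2 proves the insertion theorem, and Section 3 applies it to spanning subgraphs. Section 4 constructs the layers and the long path. Section 5 constructs the long cycle.

## 2 The insertions around a cut vertex form a contractible space

Throughout, $D$ is a simple drawing of the complete graph on a set $V$ of $n\ge 3$ vertices. We may assume that its edges are polygonal and that no three cross at one point. In this section we view $D$ on the sphere and prove the following theorem.

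**Theorem 1.** *Let $H$ be a connected plane spanning subgraph of $D$ with a cut vertex. Then the plane subgraphs that properly contain $H$, ordered by inclusion, form a contractible poset.*

That this poset is nonempty is already known.

**Theorem 2** (García, Pilz, and Tejel [11]). *In a simple drawing of a complete graph with at least three vertices, every maximal plane subgraph is spanning and 2-connected.*

Topological statements about a finite poset $\mathcal P$ refer to its order complex $|\mathcal P|$, whose simplices are the chains of $\mathcal P$. The empty poset is not contractible. We use three standard facts [7, 14].

- **(T1)** If $\varphi\colon\mathcal P\to\mathcal P$ preserves order and $\varphi(p)\le p$ for all $p$, or $\varphi(p)\ge p$ for all $p$, then $\mathcal P\simeq\varphi(\mathcal P)$. In particular, a poset with a least or greatest element is contractible.
- **(T2)** An order-preserving map $\varphi\colon\mathcal P\to\mathcal Q$ is a homotopy equivalence if all fibers $\varphi^{-1}(\mathcal Q_{\ge q})$ are contractible. The same holds for the fibers $\varphi^{-1}(\mathcal Q_{\le q})$.
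- **(T3)** If $\mathcal Q\subseteq\mathcal P$ is closed upwards and $\mathcal P_{>p}$ is contractible for every $p\notin\mathcal Q$, then $\mathcal P\simeq\mathcal Q$. (Delete the elements outside $\mathcal Q$ one at a time, minimal ones first.)

We prove Theorem 1 by downward induction on the number of edges of $H$. We first reduce it to a poset of single edges. If that poset is not contractible, we obtain a row of crossings inside one face. We then surround these crossings by closed curves that cannot coexist on the sphere.

**Links.** Since $H$ has a cut vertex, the boundary walk of some face $\Phi$ visits a vertex $o$ twice. View $\Phi$ as a polygon with one corner for each visit to a vertex. Call two of the corners at $o$ *left* and *right*.

A curve in $\Phi$ between these corners splits $V\setminus\{o\}$ into two nonempty sets, the *red* and the *blue* vertices. No edge of $H$ joins the two sets. Apart from further corners at $o$, one side of the polygon between the left and right corners is red and the other is blue.

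A *link* is a red–blue edge that does not cross $H$. Links exist by Theorem 2, and they are chords of $\Phi$. Number the corners on each side from left to right. A link $e$ then has coordinates $(e^r,e^b)$, given by its red and blue corners. Let $\mathcal A$ be the set of links, ordered coordinatewise. As edges cross at most once, two chords cross exactly when their ends alternate. Thus two links cross if and only if they are incomparable.

An extension of $H$ without links still has the cut vertex $o$. By induction and (T3), we may discard all such extensions. By (T1), we may then delete all added edges other than links. What remains is the poset of nonempty chains of $\mathcal A$. Hence it suffices to show that $\mathcal A$ is contractible. Assume for a contradiction that it is not.

Order complexes of this kind are known to be wedges of spheres up to homotopy [8]. We need an explicit witness for a sphere.

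**Lemma 1.** *There are pairs of crossing links $f_i,h_i$, for $1\le i\le k$ with $k\ge1$, such that:*

1. *$f_i^r>h_i^r$ and $f_i^b<h_i^b$;*
2. *both $f_i$ and $h_i$ are smaller than both $f_{i+1}$ and $h_{i+1}$;*
3. *no link lies strictly between $h_i$ and $f_{i+1}$;*
4. *$f_1,h_1$ have no common lower bound, and $f_k,h_k$ have no common upper bound.*

*Proof.* Let $m_1,\dots,m_s$ be the minimal links, sorted by red coordinate, and let $U_j=\mathcal A_{\ge m_j}$. The cones $|U_j|$ cover $|\mathcal A|$, and $|U_{j+1}|$ meets the union of the earlier ones in $|U_j\cap U_{j+1}|$. If all these intersections were contractible, then $\mathcal A$ would be contractible.

So there are two minimal links $f_1,g_1$, with $f_1^r>g_1^r$, whose set of common upper bounds is not contractible. Repeat the argument inside this set until it becomes empty. This gives incomparable pairs $f_i,g_i$ for $1\le i\le k$, with $f_i^r>g_i^r$, where $f_{i+1}$ and $g_{i+1}$ are minimal common upper bounds of $f_i,g_i$.

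Put $h_k=g_k$. For $i<k$, choose $h_i$ maximal subject to $g_i\le h_i<f_{i+1}$. By the minimality of $f_{i+1}$, we have $h_i\not\ge f_i$. Since $h_i^b\ge g_i^b>f_i^b$, this gives (1). Moreover,
$$h_i^r<f_i^r\le g_{i+1}^r,\qquad h_i^b\le f_{i+1}^b<g_{i+1}^b.$$
Thus $h_i<g_{i+1}\le h_{i+1}$, which gives (2). Properties (3) and (4) hold by construction. ∎

**Belts.** The next lemma concerns a single crossing. Let edges $f$ and $h$ cross at $x$. Let $\alpha$ be the part of $f$ from $x$ to an endpoint $v$, and let $\beta$ be the part of $h$ from $x$ to an endpoint $w$. Let $J$ be a connected plane subgraph, not necessarily spanning, that meets $\alpha\cup\beta$ exactly in $v$ and $w$. The arc $\alpha\cup\beta$ separates two faces $Q$ and $Q'$ of $J\cup\alpha\cup\beta$.

We call $Q$ a *saturated cell* if all edges of $J$ lie on its boundary and no edge of $D$ has its whole interior in $Q$. A *belt* of $Q$ is an arc from $\alpha$ to $\beta$, contained in an edge other than $f$ and $h$, such that either

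- its interior lies in $Q'$, or
- it is an edge $vw$ of $J$ on the boundary of $Q'$.

Since $D$ is simple, a belt meets $f\cup h$ only at its ends.

**Lemma 2.** *Every saturated cell has a belt.*

*Proof.* An edge of $J$ on the boundary of $Q'$ has $Q$ on its other side, so it is a bridge of $J$ separating $v$ from $w$. Hence $Q'$ is bounded by $\alpha\cup\beta$ and a $v$–$w$ path $W$ of bridges. If $W$ is a single edge, it is a belt. So assume that $W$ has inner vertices.

By Theorem 2, applied to the vertices of $J$, there is a 2-connected plane graph $G\supseteq J$ on the same vertex set. If $G$ contains $f$, we move $\alpha$ slightly into $Q$, keeping $v$ fixed and shortening $\beta$. We do likewise if $G$ contains $h$. A belt in $G$ found after this change is also a belt of the original cell. Now every edge of $G$ meets each of $\alpha,\beta$ at most once, counting endpoints.

For an inner vertex $y$ of $W$, let $J_v(y)$ and $J_w(y)$ be the components of $J-y$ that contain $v$ and $w$, respectively. An *$\alpha$-hook* is a simple curve that starts at such a vertex $y$, runs through $Q'$, crosses $\alpha$, and runs through $Q$ to a vertex $y'\notin J_v(y)$. We allow $y'=y$. The curve must either be an edge of $G$ or meet $G$ only at its ends. A *$\beta$-hook* is defined symmetrically.

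We first show that there are no hooks. Suppose otherwise, and take, say, an $\alpha$-hook whose start $y$ is closest to $v$. Close it by a path from $y'$ to $y$ in $J-J_v(y)$. Let $S$ be the open side of this closed curve that contains $J_v(y)$. Then $S$ misses $\beta$, and the vertices on the boundary of $S\cap Q'$ all lie on the subpath $W[v,y]$.

As $G-y$ is connected, some edge $e$ of $G$ joins $J_v(y)$ to a vertex outside $J_v(y)\cup\{y\}$. Its interior lies in $S$. It also lies in the face of $J$ containing $x$, because no other face is incident with both sides of a bridge of $W$. Hence $e$ reaches its second endpoint through $Q$. Since $Q$ is saturated, $e$ crosses $\alpha$. It therefore starts through $Q'$, at a vertex of $W$ strictly between $v$ and $y$. This is an $\alpha$-hook that starts closer to $v$, a contradiction.

Now assume that $G$ contains no belt. The pieces of edges of $G$ cut $Q$ and $Q'$ into disks, which we call *parts*. There are two cases.

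*Case 1: no piece in $Q$ joins the interiors of $\alpha$ and $\beta$.* Let $\Omega$ be the part of $Q$ at $x$. Following its boundary from $x$ along $\alpha$, we reach either $v$ or a piece that ends at a vertex. So $\Omega$ has a vertex $y'$ on its boundary. In the same way, the part of $Q'$ at $x$ has an inner vertex $y$ of $W$ on its boundary, since there is no belt. Put $y_1=y_2=y$.

*Case 2: there is such a piece.* Take the one farthest from $x$, and let $\Omega$ be the part of $Q$ just beyond it. As before, $\Omega$ has a vertex $y'$ on its boundary. The edge containing the piece continues into $Q'$ at both ends and cannot meet $\alpha\cup\beta$ again. So it ends at inner vertices $y_1,y_2$ of $W$, reached across $\alpha$ and $\beta$, respectively. The edge does not cross itself, so $y_1$ precedes $y_2$ on $W$.

In both cases there is a curve from $y_1$ across $\alpha$ and through $\Omega$ to $y'$ that meets $G$ only at its ends. There is a similar curve from $y_2$ across $\beta$. As $J_v(y_1)$ and $J_w(y_2)$ are disjoint, one of these curves is a hook, a contradiction. ∎

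**The row of crossings.** We return to the links of Lemma 1. Let $x_i$ be the crossing point of $f_i$ and $h_i$. It splits each of them into a red and a blue half. The *left sector* of $\Phi$ at $x_i$ is bounded by the red half of $h_i$ and the blue half of $f_i$. The *right sector* is bounded by the other two halves. We call these the left and right halves.

Take the right sector at $x_i$ and, if $i<k$, cut it off at $f_{i+1}$. Insert a maximal set of pairwise noncrossing edges of $D$ into this region. The resulting face at $x_i$ is a saturated cell, the *right cell* of $x_i$. Define the *left cell* of $x_i$ in the same way, cutting at $h_{i-1}$ if $i>1$. We call $f_{i+1}$ and $h_{i-1}$ the *walls* of these cells.

By Lemma 1(3) and (4), no link other than the wall can be an edge of the boundary walk of a cell. This walk runs from a red to a blue vertex, so it contains the wall or the vertex $o$. In particular, the left cell of $x_1$ and the right cell of $x_k$ are incident with $o$.

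Let $q$ be the least index whose right cell is incident with $o$. Let $p\le q$ be the greatest index whose left cell is incident with $o$. Keep only the indices $p,\dots,q$, with their cells, and renumber them as $1,\dots,k$. Now exactly the first left cell and the last right cell are incident with $o$. Choose a curve $\gamma_0$ from $o$ to $x_1$ in the former, and a curve $\gamma_k$ from $x_k$ to $o$ in the latter.

For $1\le i<k$, there is a curve $\gamma_i$ from $x_i$ to $x_{i+1}$ that lies in both the right cell of $x_i$ and the left cell of $x_{i+1}$. To see this, consider the disk in which the two sectors overlap. The points $x_i,x_{i+1}$ split its boundary into a red and a blue side. Boundary edges of the two cells that enter this disk are red–red or blue–blue chords. Pieces of the former end on the red side, pieces of the latter end on the blue side, and the two kinds do not cross. So they do not separate $x_i$ from $x_{i+1}$.

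By Lemma 2, the left and right cells of $x_i$ have belts $L_i$ and $R_i$. Belts may end at common vertices or lie on a common edge. We remove these degeneracies as follows.

Put a small disk around each vertex other than $o$, and truncate all $f_i,h_i$ at these disks. Move the belts on each edge into a thin strip along one side of that edge. If the edge is both the wall and the belt of a cell, use the side facing away from that cell. A belt that ended at a vertex now reaches its disk, and we continue it by a chord of the disk to the end of the appropriate half. At each end of a strip, order the belts so that their chords do not cross, and let the belts run straight within the strip.

We may now assume that all curves are in general position and have the following properties.

- The sets $f_i\cup h_i$ are pairwise disjoint. Two belts cross at most once, and no belt contains $o$.
- $R_i$ joins the right halves at $x_i$ and otherwise avoids $f_i\cup h_i$. It avoids $\gamma_i$. If $i<k$, it avoids $f_{i+1}$ and crosses $h_{i+1}$ at most once.
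- $L_i$ joins the left halves at $x_i$ and otherwise avoids $f_i\cup h_i$. It avoids $\gamma_{i-1}$. If $i>1$, it avoids $h_{i-1}$ and crosses $f_{i-1}$ at most once.

Close $R_i$ along the right halves to a simple closed curve $r_i$ through $x_i$. Let $T(r_i)$ be the open side of $r_i$ that contains the right sector near $x_i$. Define $\ell_i$ and $T(\ell_i)$ from $L_i$ in the same way. Following the curves $\gamma_i$, we see that
$$o\in T(\ell_1)\cap T(r_k),\qquad x_{i+1}\in T(r_i),\qquad x_i\in T(\ell_{i+1}).\tag{1}$$

The curves $r_i$ and $\ell_{i+1}$ can meet only in three possible crossings:
$$a\in R_i\cap L_{i+1},\qquad b\in R_i\cap h_{i+1},\qquad c\in L_{i+1}\cap f_i.$$

**Lemma 3.** *The set $r_i\cap\ell_{i+1}$ is $\emptyset$, $\{a,b\}$, or $\{a,c\}$.*

*Proof.* Two closed curves cross an even number of times, so we only need to exclude $\{b,c\}$. In that case, consider the simple closed curve that runs from $x_i$ along the blue half of $h_i$, along $R_i$ to $b$, along the red half of $h_{i+1}$ to $x_{i+1}$, and back along $\gamma_i$.

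Consider also the arc that runs from $x_{i+1}$ along the blue half of $f_{i+1}$, along $L_{i+1}$ to $c$, and along the red half of $f_i$ to $x_i$. Its interior avoids the closed curve. But it starts on the blue side of $\gamma_i$ and ends on the red side, contradicting the Jordan curve theorem. ∎

Let $O_i$ be the open region outside the closures of both $T(r_i)$ and $T(\ell_{i+1})$. If the two curves are disjoint, then $O_i=\emptyset$ by (1). Otherwise $O_i$ is a disk bounded by one arc of each curve, and its boundary contains neither $x_i$ nor $x_{i+1}$.

- If the crossings are $a,b$, the bounding arc of $r_i$ is a subarc of $R_i$. We then call $O_i$ *forward*.
- If the crossings are $a,c$, the bounding arc of $\ell_{i+1}$ is a subarc of $L_{i+1}$. We then call $O_i$ *backward*.

Let $\mathcal L_i$ be $T(\ell_i)$, together with $O_{i-1}$ if that region is forward. Let $\mathcal R_i$ be $T(r_i)$, together with $O_i$ if that region is backward. As $o$ lies on none of the closed curves,
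$$o\in\mathcal R_i\cup\mathcal L_{i+1}\qquad(1\le i<k).\tag{2}$$

**Lemma 4.** *For every $i$, the sets $\mathcal L_i$ and $\mathcal R_i$ are disjoint.*

*Proof.* The curves $\ell_i$ and $r_i$ touch at $x_i$. Elsewhere they can meet only in a crossing of $L_i$ and $R_i$, which parity excludes.

If $O_{i-1}$ is forward, let $\rho\subseteq R_{i-1}$ be its bounding arc, and otherwise let $\rho=\emptyset$. The arc $\rho$ avoids $f_i$ and meets $h_i$ only on its left half. So it can meet $r_i$ only in a single crossing with $R_i$. Its ends lie on $\ell_i\setminus\{x_i\}$, and hence on the same side of $r_i$. Thus $\rho$ avoids $r_i$.

Similarly, let $\rho'\subseteq L_{i+1}$ be the bounding arc of $O_i$ if $O_i$ is backward, and otherwise let $\rho'=\emptyset$. Then $\rho'$ avoids $\ell_i$. If both arcs exist, the boundaries of $O_{i-1}$ and $O_i$ can meet only in a single crossing of $\rho$ and $\rho'$, which parity again excludes.

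So the connected sets $(\ell_i\cup\rho)\setminus\{x_i\}$ and $(r_i\cup\rho')\setminus\{x_i\}$ are disjoint. The set $\mathcal L_i$ consists of all faces of $\ell_i\cup\rho$ except the one that the right halves enter at $x_i$. This exceptional face therefore contains the second connected set.

Hence each face in $\mathcal L_i$ avoids $r_i\cup\rho'$. It lies in the same face of $r_i\cup\rho'$ as the first connected set, which it borders. That face is the one that the left halves enter at $x_i$, and it is not part of $\mathcal R_i$. ∎

By (1), we have $o\in\mathcal L_1$. Applying Lemma 4 and (2) alternately gives $o\in\mathcal L_k$. But also $o\in\mathcal R_k$ by (1), contradicting Lemma 4. Thus $\mathcal A$ is contractible, and Theorem 1 is proved. ∎

## 3 The 2-connected plane subgraphs also form a contractible space

In this section we apply Theorem 1 one vertex at a time. Call a graph *nonseparable* if it is connected and has no cut vertex, and *separable* otherwise. A single vertex and a single edge are nonseparable.

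A *flag* is a possibly empty chain $\sigma$ of nonempty proper subsets of $V$. Let $\mathcal C(\sigma)$ be the poset of connected plane spanning subgraphs $H$ such that the induced subgraph $H[S]$ is nonseparable for all $S\in\sigma$. Let $\mathcal N(\sigma)$ consist of the nonseparable members of $\mathcal C(\sigma)$.

**Corollary 1.** *For every flag $\sigma$, the posets $\mathcal C(\sigma)$ and $\mathcal N(\sigma)$ are contractible.*

*Proof.* We use induction on $|V|$, starting from $|V|=2$, where both posets have one element. Choose a vertex $v$ that lies in no set of $\sigma$, and let
$$\mathcal C_v=\{H\in\mathcal C(\sigma): H-v\text{ is connected}\}.$$
Both $\mathcal C_v$ and $\mathcal N(\sigma)$ are closed upwards in $\mathcal C(\sigma)$. Every graph missing from either of them has a cut vertex. By Theorem 1 and (T3),
$$\mathcal N(\sigma)\simeq\mathcal C(\sigma)\simeq\mathcal C_v.$$

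The map $H\mapsto H-v$ sends $\mathcal C_v$ to one of the posets for the drawing $D-v$. This poset is $\mathcal N(\sigma\setminus\{V\setminus\{v\}\})$ if $V\setminus\{v\}\in\sigma$, and $\mathcal C(\sigma)$ otherwise. It is contractible by induction.

Consider a fiber $\{H\in\mathcal C_v:H-v\supseteq H'\}$. By (T1), we may delete all edges that neither belong to $H'$ nor contain $v$. What remains is the poset of nonempty sets of edges at $v$ that do not cross $H'$. Such edges exist by Theorem 2, and they do not cross each other. So this poset has a greatest element, and (T2) completes the proof. ∎

**Corollary 2.** *The compatibility graph of the plane spanning trees of $D$ is connected.*

*Proof.* Since $\mathcal C(\emptyset)$ is connected, any two plane spanning trees are joined by a sequence $H_0\subseteq H_1\supseteq H_2\subseteq\dots\supseteq H_{2s}$ of connected plane spanning subgraphs. Choose a spanning tree in each $H_{2j}$. Consecutive trees lie in a common plane graph, so they are compatible. ∎

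For the next section we restate Corollary 1 as a fixed-point property. Write $\mathcal N=\mathcal N(\emptyset)$. A point $x\in|\mathcal N|$ lies in the relative interior of a unique simplex. Let $H(x)$ be the smallest graph of the corresponding chain.

Let $\Sigma$ be the order complex of the nonempty proper subsets of $V$, which is a sphere of dimension $n-2$. For $y\in\Sigma$, let $\sigma(y)$ be the flag whose simplex contains $y$ in its relative interior.

**Lemma 5.** *For every continuous map $\lambda\colon|\mathcal N|\to\Sigma$, there is a point $x$ with $H(x)\in\mathcal N(\sigma(\lambda(x)))$.*

*Proof.* Let $\mathcal P$ consist of the pairs $(\sigma,H)$ with $\sigma\ne\emptyset$ and $H\in\mathcal N(\sigma)$. Put $(\sigma,H)\le(\sigma',H')$ if $\sigma\supseteq\sigma'$ and $H\subseteq H'$. The order complex of the nonempty flags is the barycentric subdivision of $\Sigma$. The two projections thus give maps $g\colon|\mathcal P|\to\Sigma$ and $\pi\colon|\mathcal P|\to|\mathcal N|$.

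By (T1), the fiber $\{(\sigma,H):\sigma\supseteq\sigma'\}$ is homotopy equivalent to $\mathcal N(\sigma')$, via $(\sigma,H)\mapsto(\sigma',H)$. So $g$ is a homotopy equivalence by (T2). On the other hand, $\lambda\circ\pi$ is null-homotopic, because $\mathcal N$ is contractible.

If two maps to a sphere never agree, then one is homotopic to the antipode of the other. Hence there is a point $z$ with $\lambda(\pi(z))=g(z)$. Let $(\sigma,H)$ be the least element of the chain that supports $z$. Then $\sigma(g(z))=\sigma$ and $H(\pi(z))=H\in\mathcal N(\sigma)$. Take $x=\pi(z)$. ∎

## 4 Every simple drawing can be peeled into cycles

In this section we view $D$ in the plane and prove the following theorem.

**Theorem 3.** *There is a 2-connected plane spanning subgraph of $D$ whose vertices are partitioned by subgraphs $Z_1,\dots,Z_m$ with the following properties. For $j<m$, the subgraph $Z_j$ is a cycle with $Z_{j+1}$ in its interior. The subgraph $Z_m$ is a cycle, an edge, or a vertex.*

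We prove a more flexible statement, which we need again in Section 5. Suppose that each $H\in\mathcal N$ has a set $B(H)\subseteq V$ of *discarded* vertices, such that $H'\subseteq H$ implies $B(H')\supseteq B(H)$.

For $S\subseteq V$, let $\operatorname{rem}(H,S)$ be obtained from $S$ by deleting $B(H)$ and all vertices on the outer face of $H[S]$. This is a proper subset of $S$ if $S\ne\emptyset$. A vertex on the outer face of a graph is also on the outer face of every subgraph containing it. Therefore
$$H'\subseteq H,\ \ S'\subseteq S\quad\Longrightarrow\quad \operatorname{rem}(H',S')\subseteq\operatorname{rem}(H,S).\tag{3}$$

A *peeling* is a sequence $H_1\supseteq\dots\supseteq H_m$ in $\mathcal N$ such that, for the sets
$$S_1=V,\qquad S_{j+1}=\operatorname{rem}(H_j,S_j),$$
each graph $H_j[S_j]$ with $j\le m$ is nonempty and nonseparable. Its *remainder* is $S_{m+1}$. The empty sequence is a peeling with remainder $V$.

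**Lemma 6.** *There is a peeling with empty remainder.*

*Proof.* Assume that all remainders are nonempty. We construct a map that contradicts Lemma 5.

Consider an iterated barycentric subdivision of $|\mathcal N|$. The graph $H(x)$ is constant on the relative interior of each simplex $\tau$, and we denote it by $H(\tau)$. If $\tau$ is a face of $\tau'$, then $H(\tau)\supseteq H(\tau')$.

Label each vertex $x$ of the subdivision with a set $\lambda(x)\subseteq V$. Call the labeling *$k$-good* if:

- **(a)** $\lambda(x)$ is the remainder of a peeling all of whose graphs contain $H(x)$;
- **(b)** the labels of adjacent vertices are nested;
- **(c)** if $|\lambda(x)|>k$, then $H(x)[\lambda(x)]$ is separable;
- **(d)** if $xy$ is an edge and $|\lambda(x)|\le k$, then $\lambda(y)\supseteq\operatorname{rem}(H(xy),\lambda(x))$.

The constant labeling $V$ is $n$-good. Given a $k$-good labeling with $k\ge1$, we construct a $(k-1)$-good labeling of the next barycentric subdivision.

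By (b), a simplex $\tau$ carries at most one set $S$ of size $k$ as a label. Call $\tau$ *active* if it carries such a set and $H(\tau)[S]$ is nonseparable. Label the barycenter of $\tau$ by
$$\lambda'(\tau)=\begin{cases}\operatorname{rem}(H(\tau),S)&\text{if $\tau$ is active,}\\ \text{the largest label on $\tau$}&\text{otherwise.}\end{cases}$$
By (d) and (3), the new label of an active simplex is contained in every old label on it.

For (a), we append $H(\tau)$ to the peeling for $S$ if $\tau$ is active, and we keep the old peeling otherwise.

For (c), a new label of size at least $k$ belongs to an inactive simplex $\tau$. If its size is $k$, it induces a separable subgraph of $H(\tau)$ because $\tau$ is inactive. If it is larger, this follows from the old property (c), since deleting edges preserves separability.

For (b) and (d), let $\tau$ be a proper face of $\tau'$. The edge between their barycenters has the graph $H(\tau')$. Once the two labels are nested, (d) needs checking only with the larger one in the role of $\lambda(x)$. There are three cases.

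1. *Both simplices are inactive.* Both new labels are old labels on $\tau'$. So (b) and (d) follow from the old properties and (3).
2. *Only $\tau$ is active,* with set $S$. Then $\lambda'(\tau)\subseteq S\subseteq\lambda'(\tau')$. The larger label has size at least $k$, so (d) imposes no condition on it.
3. *The simplex $\tau'$ is active,* with set $S$. Then $\lambda'(\tau)$ is either an old label on $\tau'$ or equal to $\operatorname{rem}(H(\tau),S)$. In both cases it contains $\lambda'(\tau')$. If $|\lambda'(\tau)|<k$, then $\lambda'(\tau)\subseteq S$, and (3) gives
$$\operatorname{rem}(H(\tau'),\lambda'(\tau))\subseteq\operatorname{rem}(H(\tau'),S)=\lambda'(\tau').$$

After $n$ steps we have a $0$-good labeling. Its labels are nonempty by (a) and our assumption. By (c), each $H(x)[\lambda(x)]$ is separable, and in particular $\lambda(x)\ne V$. By (b), the labeling extends to a simplicial map $\lambda\colon|\mathcal N|\to\Sigma$.

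If $x$ lies in the relative interior of a simplex $\tau$, then $\sigma(\lambda(x))$ consists of the labels on $\tau$. All of them induce separable subgraphs of $H(\tau)=H(x)$. This contradicts Lemma 5. ∎

Given a peeling with empty remainder, let its *layer* $Z_j$ be the boundary of the outer face of $H_j[S_j]$. Since $H_j[S_j]$ is nonseparable, $Z_j$ is a cycle unless $|S_j|\le2$, which can happen only for $j=m$. The vertices of $S_{j+1}$ lie strictly inside $Z_j$. All layers belong to the plane graph $H_1$, so they are disjoint and nested. Finally, $B(H_j)\subseteq B(H_m)$ for all $j$, so the layers cover $V\setminus B(H_m)$.

*Proof of Theorem 3.* Apply Lemma 6 with $B(H)=\emptyset$ for all $H$, and take the graph $H_1$ and the layers. ∎

**Corollary 3.** *Every simple drawing of $K_n$ contains a plane path with more than $n/2$ vertices.*

*Proof.* Take the graph and the layers of Theorem 3. By planarity, edges between different layers join consecutive ones. For $1<j<m$, at least two vertices of $Z_j$ have neighbors in $Z_{j+1}$, since the graph is 2-connected.

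Traverse all of $Z_1$, ending at a vertex with a neighbor in $Z_2$ if $m>1$. After entering $Z_j$ with $1<j<m$, choose a different vertex of $Z_j$ that has a neighbor in $Z_{j+1}$. Walk to it along the longer arc of $Z_j$, and step to $Z_{j+1}$. Finally, traverse all of $Z_m$. This path contains more than half of the vertices of every layer. ∎

## 5 There is always a plane cycle of linear length

A cycle must pass through the layers twice, and cuts of size two can force it to skip most of their vertices. In this section we use the discarded vertices to eliminate the relevant cuts.

**Theorem 4.** *Every simple drawing of $K_n$ with $n\ge3$ contains a plane cycle with at least $n/40$ vertices.*

Let $t\ge3$ be the length of a longest plane cycle of $D$, and assume for a contradiction that $t<n/40$. In particular, $n>120$.

A pair of vertices is a *balanced cut* of $H\in\mathcal N$ if the remaining vertices can be split into two sets, each of size at least $n/4$, with no edge of $H$ between them. Let $B(H)$ be the union of all balanced cuts of $H$. Deleting edges preserves balanced cuts, so Lemma 6 applies to this choice of $B$.

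**Lemma 7.** *Every $H\in\mathcal N$ satisfies $|B(H)|\le3t$.*

*Proof.* For each $v\in B(H)$, fix a balanced cut containing $v$, together with its two sides. The number of unordered pairs with one vertex on each side is at least
$$\frac n4\Bigl(\frac{3n}4-2\Bigr)\ge\frac13\binom n2 .$$
By averaging, some pair $x,y$ is separated by the cuts chosen for at least $|B(H)|/3$ vertices. As $H$ is 2-connected, it has a cycle through $x$ and $y$. This cycle contains both vertices of each of those cuts, so $t\ge|B(H)|/3$. ∎

The next lemma routes two paths through one layer. A path may consist of a single vertex.

**Lemma 8.** *Let $A$ and $A'$ be sets of three vertices of a cycle $Z$, not necessarily disjoint. Then $Z$ contains two vertex-disjoint paths, each with one end in $A$ and the other in $A'$, that together have at least $|Z|/6$ vertices.*

*Proof.* The set $A\cup A'$ cuts $Z$ into at most six arcs. Take a longest one. If it has one end in $A$ and the other in $A'$, it is our first path.

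Otherwise both ends lie in, say, $A\setminus A'$. We can extend the arc at either end up to the next vertex of $A'$. The two extensions are disjoint, so one of them avoids the third vertex of $A$. The arc with this extension is our first path.

In both cases the rest of $Z$ is a path containing a vertex of $A$ and a vertex of $A'$. It provides the second path. ∎

*Proof of Theorem 4.* Take a peeling $H_1\supseteq\dots\supseteq H_m$ with empty remainder, and let $Z_1,\dots,Z_m$ be its layers. Each layer has at most $t$ vertices. By Lemma 7, together they have at least $n-3t$.

We claim that $H_1$ has no balanced cut. The set $S_2$ arises from $V$ by deleting $Z_1$ and $B(H_1)$, which together have at most $4t<n/4$ vertices. In particular, $m\ge2$. If $H_1$ had a balanced cut, then $S_2$ would avoid the cut and meet both of its sides. But $H_2[S_2]$ is a connected subgraph of $H_1$. This proves the claim.

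Call $Z_j$ *central* if the earlier layers have at least $n/4$ vertices in total, and so do the later layers. The central layers are consecutive cycles $Z_p,\dots,Z_q$. The noncentral layers at either end have fewer than $n/4+t$ vertices in total. Hence
$$\sum_{p<j<q}|Z_j|\ \ge\ n-3t-2\Bigl(\frac n4+t\Bigr)-2t\ =\ \frac n2-7t\ >\ 0 .$$

For $p\le j<q$, the graph $H_1$ contains three vertex-disjoint paths from $Z_j$ to $Z_{j+1}$ whose interiors lie in the open annulus between these cycles. Otherwise, by Menger's theorem, two vertices of the closed annulus would meet all such paths. They would separate the vertices outside $Z_j$ from those inside $Z_{j+1}$, and so form a balanced cut. We fix three such paths in each annulus and call them *spokes*.

Among the layers $Z_j$ with $p<j<q$, select those with even index or those with odd index, whichever have more vertices. We assemble a cycle in four steps.

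1. In each selected layer, apply Lemma 8 to the ends of its three outer and its three inner spokes. Keep the two paths and the two outer and two inner spokes that they join. No annulus borders two selected layers, so these choices do not conflict.
2. In each remaining annulus, keep any two spokes.
3. In each unselected layer $Z_j$ with $p<j<q$, join the two kept outer spokes to the two kept inner spokes by two disjoint paths. These exist by Menger's theorem, since a cycle is 2-connected.
4. In each of $Z_p$ and $Z_q$, join the two kept spokes by an arc.

The first three steps give two disjoint paths from $Z_p$ to $Z_q$, and the last step closes them to a cycle of the plane graph $H_1$. Counting its vertices in the selected layers gives
$$t\ \ge\ \frac1{12}\Bigl(\frac n2-7t\Bigr).$$
Thus $t\ge n/38$, contradicting $t<n/40$. ∎

## 6 Conclusions

We showed that every simple drawing of $K_n$ has a plane cycle of linear length, a plane path through more than half of its vertices, and nested plane cycles that cover all but at most two vertices. We also showed that its plane spanning trees are connected under compatibility. We did not optimize the constant in Theorem 4.

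Our argument does not give a Hamiltonian cycle, or even a Hamiltonian path, because it does not control where consecutive layers are joined. It also gives no efficient algorithm, as it relies on a fixed-point theorem. It would be interesting to know whether the layers of Theorem 3 can be found in polynomial time.
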